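\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}

\begin{document}

\title{Isogeny cycles in Griffiths groups of Kuga fibre varieties}
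\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that graphs of isogenies generate a subgroup of infinite rank in the Griffiths group of the product of an abelian variety with a Kuga fibre variety, subject only to a non-vanishing condition in Betti homology. The base may be any variety generically finite over a Shimura variety of Hodge type with $\Q$-simple adjoint group. The abelian variety may be any member of the family, with or without complex multiplication. The conclusion survives every correspondence that preserves the homological condition. This extends theorems of Schoen, Besser, Burungale and Lilienfeldt to arbitrary elliptic curves and non-isotrivial elliptic surfaces, to Shimura curves over totally real fields, and to ball quotients. It also shows that one suitably non-trivial normal function on a cover of a Shimura variety forces every fibre to have a Griffiths group of infinite rank. The proof uses no cusps, $L$-functions or class field theory.
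\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Heegner cycles}

Let $W_k$ be the Kuga--Sato variety of dimension $k+1$ over a modular curve, and let $E$ be an elliptic curve with complex multiplication (CM). An isogeny from $E$ to a fibre of the universal elliptic curve gives two algebraic cycles. The $k$-th power of its graph is the generalised Heegner cycle on $E^k\times W_k$ of Bertolini, Darmon and Prasanna \cite{BDP}. For even $k$, pushing forward a product of graphs of endomorphisms of $E$ gives a Heegner cycle on $W_k$. These cycles are among the few available for testing the conjectures of Beilinson and Bloch in higher codimension.

\subsection{The Griffiths group}

Write $\Gr_p(Z)$ for the group of null-homologous $p$-cycles modulo algebraic equivalence on a smooth projective variety $Z$. Over a number field, Bloch \cite{Bl84} expects its rank to be the central order of vanishing of an $L$-function. Since root numbers vary in field extensions, the rank over $\bar\Q$ should typically be infinite once $H_{2p+1}(Z)$ has Hodge level at least three.

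The infinite rank theorems of Clemens \cite{Cle}, Nori \cite{Nor}, Bardelli \cite{Bar} and Voisin \cite{Voi} concern very general members of families. Over $\bar\Q$, Schoen \cite{Sch} treated Kuga--Sato threefolds, and Besser \cite{Bes} treated their analogues over Shimura curves over $\Q$. Burungale \cite{Bur} used Iwasawa theory to handle generalised Heegner cycles. The works closest to this one are \cite{BDLP} and \cite{Lil}. In the latter, Lilienfeldt estimates complex Abel--Jacobi images near a cusp, and deduces that the Heegner cycles of one imaginary quadratic field span a subgroup of infinite rank in every even weight. Recent related work includes Du's results on relations among Heegner cycles in the Chow group \cite{Du}, and the non-vanishing results of Shnidman and Sweeting for families of triple products of curves \cite{SS}.

The known proofs for Heegner cycles use a one-dimensional base and the arithmetic of complex multiplication. We show that neither is needed.

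\subsection{Main results}

\subsubsection{Setup and assumptions}\label{ss:setup}

Let $H$ be a symplectic $\Q$-vector space of dimension $2n$, with a lattice $\Lambda$. Fix a Shimura datum of Hodge type with group $G\subset \mathrm{GSp}(H)$, and assume that $G^{\mathrm{ad}}$ is non-trivial and $\Q$-simple. Let $D$ be a connected component of its Hermitian domain. Let $G'$ be the derived group, and let $\GG$ be the stabiliser of $D$ in $G'(\R)$. Fix a sufficiently small neat compact open subgroup $K\subset G(\A_f)$ stabilising $\Lambda\otimes\hat\Z$, and put $\Gamma=G(\Q)_+\cap K$. The variety $S=\Gamma\backslash D$ carries an abelian scheme, whose fibre at $x\in D$ is $H_\R/\Lambda$ with the complex structure $x$.

Let $B$ be a smooth connected complex variety with a dominant generically finite morphism to $S$. Let $A\to B$ be the pull-back of the abelian scheme, and let $X$ be a smooth projective compactification of $A$. Fix \emph{any} point $x_0\in D$, with fibre $A_0$, and put
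\[
Y=A_0\times X,\qquad Y_b=A_0\times A_b\quad (b\in B).
\]

Let $g\in G'(\Q)\cap\GG$, let $b\in B$ lie over $\Gamma gx_0$, and let $m\neq0$ be an integer with $mg\Lambda\subset\Lambda$. Then $mg$ is an isogeny $A_0\to A_b$. We call its graph
\[
\Delta(b,g,m)\subset Y_b\subset Y
\]
an \emph{isogeny cycle}. Let $\mathcal C$ be the group of $n$-cycles generated by these graphs, and let $\mathcal C_0$ be its null-homologous subgroup.

\subsubsection{The tube map}

Let $\HH$ be the local system on $B$ with fibres $H_{2n}(Y_b,\Q)$. The K\"unneth formula and Poincar\'e duality identify its pull-back to the universal cover with $\bigoplus_{j=0}^{2n}\End(\bigwedge^jH)$, in such a way that
\begin{equation}\label{eq:class}
[\Delta(b,g,m)]=\sum_j m^j\xi_j(g),\qquad \xi_j(g):=\textstyle\bigwedge^jg .
\end{equation}
The elements $\xi_j(g)$ with $g\in G'(\Q)$ span a local subsystem $\UU_j\subset\HH$. Put $\UU=\bigoplus_j\UU_j$. A one-cycle on $B$ with coefficients in $\HH$ sweeps out a $(2n+1)$-cycle on $Y$, which is well defined modulo cycles in a fibre. This gives the \emph{tube map}
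\[
\theta:H_1(B,\HH)\longrightarrow N:=H_{2n+1}(Y,\Q)/\operatorname{im}H_{2n+1}(Y_b,\Q).
\]

Let $Z$ be a smooth projective variety, and let $\Xi$ be an integral correspondence from $Y$ to $Z$ taking $n$-cycles to $p$-cycles. Let $L$ be the largest sub-Hodge structure of level one in $H_{2p+1}(Z,\Q)$, and put
\[
M=H_{2p+1}(Z,\Q)\big/\bigl(L+\Xi_*H_{2n+1}(Y_b,\Q)\bigr).
\]

\begin{theorem}\label{thm:main}
Suppose that $\Xi_*\theta:H_1(B,\UU)\to M$ is non-zero. Then $\Xi_*\mathcal C_0$ has infinite rank in $\Gr_p(Z)$.
\end{theorem}

When the data are defined over $\bar\Q$, so are the cycles used in the proof.

\subsubsection{Griffiths groups of Kuga fibre varieties}

The first application removes complex multiplication and modularity from the theorems on generalised Heegner cycles.

\begin{theorem}\label{thm:elliptic}
Let $\mathcal E\to B$ be a non-isotrivial elliptic scheme over a complex curve, and let $k\geq1$. Let $X$ be a smooth projective compactification of its $k$-th fibre power. Let $T$ be a self-correspondence of $X$ of degree zero which acts non-trivially on $H^{k+1,0}(X)$. Let $E$ be any complex elliptic curve, and let $\varphi$ range over the isogenies from $E$ to fibres of $\mathcal E$.
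\begin{enumerate}
\item The null-homologous combinations of the cycles $(\mathrm{id}\times T)_*\operatorname{graph}(\varphi)^k$ have infinite rank in $\Gr_k(E^k\times X)$.
\item Suppose that $k=2r$ and that $E$ has a non-zero endomorphism $\alpha$ of trace zero. Then the null-homologous combinations of the cycles $T_*\varphi_*\operatorname{graph}(\alpha)^r$ have infinite rank in $\Gr_r(X)$.
\end{enumerate}
\end{theorem}

For $X=W_k$, one may take for $T$ a Hecke correspondence cutting out the Galois orbit of a single newform. The next theorem covers Shimura curves over every totally real field.

\begin{theorem}\label{thm:curves}
In the setting of Section \ref{ss:setup}, suppose that $B$ is a projective curve. Let $\zeta$ be a $p$-cycle on $A_0$ whose class does not remain a Hodge class at every point of $D$. Then the null-homologous combinations of the cycles $\varphi_*\zeta$, for isogenies $\varphi:A_0\to A_b$, have infinite rank in $\Gr_p(A)$.
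\end{theorem}

The Hodge cocharacter determines a conjugacy class of rational cocharacters of $G'_\C$. Call an irreducible representation of $G'_\C$ \emph{wide} if these have at least three distinct weights on it.

\begin{theorem}\label{thm:higher}
In the setting of Section \ref{ss:setup}, suppose that $B$ is projective. Suppose also that $H_1(B,V)\neq0$ for some wide constituent $V$ of $\bigwedge^\bullet H_\C$. Then $\mathcal C_0$ has infinite rank in $\Gr_n(A_0\times A)$, for every $x_0\in D$.
\end{theorem}

For example, take a Hermitian space over a CM field of degree greater than two, of signature $(d,1)$ at one place and definite at the others. For each $l\geq2$, there is a congruence subgroup with $H^1(\Gamma,\Sym^l\C^{d+1})\ne0$ \cite[Chapter VIII, \S5]{BW}. Theorem \ref{thm:higher} then applies to the $l$-th power of the universal abelian scheme. This gives examples over compact ball quotients of every dimension $d$.

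\subsubsection{Griffiths groups of the fibres}

\begin{theorem}\label{thm:fibres}
In the setting of Section \ref{ss:setup}, let $\mathcal Z$ be a cycle of codimension $c$ on $A$ which is null-homologous on the fibres. Suppose that its class in $H^1(B,\bigwedge^{2c-1}H_\C^\vee)$ has a non-zero component in a wide constituent. Then $\Gr_{n-c}(A_0)$ has infinite rank for every $x_0\in D$.
\end{theorem}

The hypothesis is topological, and the conclusion has no exceptional points. The Ceresa cycle in genus three satisfies the hypothesis by \cite{Hai}.

\begin{remark}
These results concern ranks over algebraically closed fields. They fall short of the Beilinson--Bloch conjecture, which concerns a fixed number field and an $L$-function. We also do not prove that the Abel--Jacobi images themselves have infinite rank.
\end{remark}

\subsection{Strategy}

Suppose that the rank is finite. Then, over some finitely generated field, each isogeny cycle agrees with its Galois conjugates up to torsion. We use Galois elements $\sigma$ that act trivially on $\ell$-adic cohomology for all primes $\ell$ except one prime $q$. For $g$ in a small $q$-adic open set, such a $\sigma$ sends the cycle of $g$ to the cycle of $hg$, with $h$ independent of $g$. Bloch's map bounds the order of the Abel--Jacobi image of the difference.

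The Abel--Jacobi image is also the value of a real-analytic function $\Phi(g)$. Finite differences force $\Phi(g)-\Phi(hg)$ to be algebraic, and monodromy confines the possible $h$ to a $q$-adically bounded set. This contradicts Faltings' theorem.

The comparison with Bloch's map is the idea of Schoen \cite{Sch}, as developed in \cite{BDLP,Lil}. Moving one cycle by isogenies goes back to \cite{Nor,Bar}. The finite difference argument is a variant of the one in Hilbert's proof of his irreducibility theorem.

\subsection{Outline}

Section \ref{s:cycles} describes the Galois action on isogeny cycles. Section \ref{s:aj} constructs $\Phi$, and Section \ref{s:bloch} bounds the torsion. Section \ref{s:diff} contains the finite difference argument, and Section \ref{s:rigid} the monodromy argument. The theorems are proved in Section \ref{s:gr}.

\subsection{Notations and conventions}

Tate twists are suppressed, so $\HH$ has weight $0$ and $N$ and $M$ have weight $-1$. We write $N_\Z$ and $M_\Z$ for the images of integral homology, and identify the associated complex tori with $N_\R/N_\Z$ and $M_\R/M_\Z$. The Abel--Jacobi image of an algebraically trivial cycle lies in the torus of $L$. There is therefore a homomorphism
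\[
\AJ_M:\Gr_p(Z)\longrightarrow M_\R/M_\Z.
\]
Let $e\geq1$ kill the torsion of $H_{2n}(Y,\Z)$. Let $\GG^+$ be the identity component of $\GG$, and let $\mathfrak g$ be its Lie algebra.

Shrinking $B$ does not change the image of the tube map. In proving Theorem \ref{thm:main}, we therefore fix one fibre $Y_*$ and remove it. We then shrink $B$ further, so that it is finite \'etale of degree $\delta$ over an open subset $S^\circ\subset S$.

\section{Algebraic cycles in isogenous fibres}\label{s:cycles}

\subsection{The Galois action}

Let $F\subset\C$ be a finitely generated field containing the reflex field. Assume that all our varieties, morphisms and correspondences, and the point $\Gamma x_0$, are defined over $F$. We use the canonical models of \cite{Del}. The fibre at the point $[x_0,a]$, for $a\in G(\A_f)$, is $H_\R/(H\cap a\hat\Lambda)$. The identity of $H$ gives a quasi-isogeny $\varphi_a$ from $A_0$ to this fibre.

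The action of $G(\A_f)$ on the tower of Shimura varieties, and on the abelian scheme up to isogeny, is defined over the reflex field. Hence the representation of $\Aut(\C/F)$ on the Tate module of $A_0$ is a homomorphism $\rho$ to $K$, and
\begin{equation}\label{eq:galois}
\sigma\bigl([x_0,a],\varphi_a\bigr)=\bigl([x_0,\rho(\sigma)a],\varphi_{\rho(\sigma)a}\bigr).
\end{equation}
The pair $([x_0,a],\varphi_a)$ depends only on $aK$. The isogeny $mg$ is $m\varphi_a$ for $a=g^{-1}$.

We shall use the following theorem of Serre \cite{Ser}, extended to finitely generated fields by Gajda and Petersen \cite{GP}. Given a smooth projective variety over $F$, there is a finite extension of $F$ over which the image of the Galois group in the product of its $\ell$-adic cohomology groups is the product of the $\ell$-adic images.

Call $F$ \emph{admissible} if this product property holds over $F$ for $A_0\sqcup Z\sqcup\mathbb P^1$. Fix a prime $q$ such that $G$ splits over $\Q_q$. For admissible $F$, let $\Sigma\subset\Aut(\C/F)$ be the subgroup acting trivially on the $\ell$-adic cohomology of $A_0\sqcup Z\sqcup\mathbb P^1$ for every $\ell\neq q$. The groups $\Sigma$ and $\Aut(\C/F)$ have the same image in $q$-adic cohomology.

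\begin{lemma}\label{lem:h}
Let $\sigma\in\Sigma$ and $g_0\in G'(\Q)\cap\GG^+$. There are an element $h\in G'(\Q)\cap\GG$, a neighbourhood $O$ of $g_0$ in $G'(\Q_q)$, and an integer $\kappa\geq1$ with the following properties.
\begin{enumerate}
\item We have $g_0\rho(\sigma)g_0^{-1}\in h^{-1}K$.
\item For every isogeny cycle with $g\in O$, we have $\sigma\Delta(b,g,m)=\Delta(\sigma b,hg,m)$.
\item For every $\tau\in\Sigma$, the element $\tau^\kappa$ fixes the $\Sigma$-orbit of each such cycle pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The component $S$ is defined over $F$, so $[x_0,\rho(\sigma)g_0^{-1}]$ lies in $S$. This gives $h\in G(\Q)_+$ satisfying (1). The image of $h$ in the torus $G/G'$ is rational and lies in the image of $K$. For a datum of Hodge type, this torus is $\R$-anisotropic modulo the weight cocharacter, so such an element has finite order. It is trivial because $K$ is neat. Thus $h\in G'(\Q)$. The same argument shows that $\Gamma\subset G'(\Q)$.

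The element $\rho(\sigma)$ is trivial away from $q$. Hence the coset $g\rho(\sigma)g^{-1}K$ depends only on $g\in G'(\Q_q)$, and it is locally constant. Near $g_0$ we thus have $\rho(\sigma)g^{-1}K=(hg)^{-1}K$, and (2) follows from \eqref{eq:galois}.

Put $K_q=K\cap G(\Q_q)$. The $\Sigma$-orbit of $\Delta(b,g,m)$ has at most $\delta\,[K_q:K_q\cap g^{-1}K_qg]$ elements. This number is constant on $K_qg_0$, and we take its factorial for $\kappa$.
\end{proof}

\begin{lemma}\label{lem:unbounded}
The elements $h$ of Lemma \ref{lem:h} form an unbounded subset of $G'(\Q_q)$, as $\sigma$ and $g_0$ vary.
\end{lemma}

\begin{proof}
Suppose not, and fix $\sigma\in\Sigma$. Then the conjugates $g_0\rho(\sigma)g_0^{-1}$ are bounded in $G(\Q_q)$. The simply connected cover of $G'$ has connected real points and satisfies weak approximation \cite[\S\S7.2--7.3]{PR}. Hence the closure of $G'(\Q)\cap\GG^+$ in $G'(\Q_q)$ contains every root subgroup $t\mapsto u(t)$. The polynomial map $t\mapsto u(t)\rho(\sigma)u(t)^{-1}$ is therefore bounded on $\Q_q$, and so is constant. It follows that $\rho(\sigma)$ centralises $G'$.

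Thus $G'(\Q)$ commutes with the Galois action on the $q$-adic Tate module of $A_0$. By Faltings' theorem over finitely generated fields \cite[Chapter VI]{FW}, the commutant is $\End_F(A_0)\otimes\Q_q$. So $G'(\Q)$ consists of endomorphisms of the Hodge structure $x_0$. Since $G'(\Q)$ is Zariski dense, $\GG^+$ fixes $x_0$. This is impossible, because $D$ has positive dimension.
\end{proof}

\subsection{A consequence of finite rank}

\begin{lemma}\label{lem:finite}
Suppose that $\Xi_*\mathcal C_0$ has finite rank in $\Gr_p(Z)$. Then there is an admissible field $F$ with the following property.
\begin{itemize}
\item[$(*)$] For every isogeny cycle $\Delta$ and every $\tau\in\Aut(\C/F)$, the cycle $e(\tau\Delta-\Delta)$ is null-homologous, and its image under $\Xi_*$ is torsion in $\Gr_p(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Send a cycle $z\in\mathcal C\otimes\Q$ to the pair formed by its homology class and the algebraic equivalence class of $\Xi_*z$. The image of this map is finite-dimensional, so it is spanned by finitely many isogeny cycles $\Delta_i$. Choose an admissible $F$ over which these are defined. For any $\Delta$, some $\Delta-\sum a_i\Delta_i$ maps to zero. Automorphisms of $\C$ over $F$ preserve homological and algebraic triviality. Applying $\tau-1$ gives the result.
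\end{proof}

\section{Complex Abel--Jacobi maps}\label{s:aj}

\subsection{An analytic formula}

The image of $\HH_b$ in $H_{2n}(Y,\Q)$ does not depend on $b$, and it equals the image of $H_{2n}(Y_*,\Q)$. Split the latter surjection in the category of Hodge structures. This gives a morphism $\iota$ from $\HH$ to the constant variation $H_{2n}(Y_*,\Q)$, such that $\xi$ and $\iota\xi$ have the same class in $Y$.

Pull back the relative homology $H_{2n+1}(Y,Y_b\cup Y_*;\Q)$ along $\xi\mapsto(\xi,-\iota\xi)$. We obtain an extension of variations of mixed Hodge structure
\begin{equation}\label{eq:ext}
0\longrightarrow N\longrightarrow\mathbb S\longrightarrow\HH\longrightarrow0 .
\end{equation}
Up to sign, its connecting homomorphism $H_1(B,\HH)\to N$ is $\theta$.

The two weights of $\mathbb S$ are adjacent, so Deligne's splitting $s_b:\HH_{b,\R}\to\mathbb S_{b,\R}$ is defined over $\R$. It depends real-analytically on $b$. It sends a real class of type $(0,0)$ to its unique real lift in $F^0$. On a simply connected open set $U\subset B$, choose a flat rational splitting $r$ of \eqref{eq:ext}, and put
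\[
E(b)=\Xi_*\circ(s_b-r):\HH_{b,\R}\longrightarrow M_\R .
\]

\begin{proposition}\label{prop:aj}
Fix two such choices $(U,r)$ and $(U',r')$, with functions $E$ and $E'$. There is an integer $d\geq1$ with the following property. Let $\Delta$ and $\Delta'$ be isogeny cycles over $b\in U$ and $b'\in U'$, with the same class in $H_{2n}(Y,\Q)$. Then, up to a universal sign,
\[
\AJ_M\bigl(\Xi_*e(\Delta-\Delta')\bigr)\equiv e\bigl(E(b)[\Delta]-E'(b')[\Delta']\bigr)\pmod{d^{-1}M_\Z}.
\]
\end{proposition}

\begin{proof}
We work in $H_{2n+1}(Y,Y_b\cup Y_{b'}\cup Y_*)$, whose part of weight $-1$ is $N$. Let $C$ be an integral chain with boundary $e(\Delta-\Delta')$. The Abel--Jacobi map is an extension class \cite[\S9]{Jan}. Hence the image of this cycle in $N_\R/N_\Z$ is the difference between $[C]$ and the real lift in $F^0$ of its boundary class.

Since $\iota[\Delta]=\iota[\Delta']$, this real lift is $e(s_b[\Delta]-s_{b'}[\Delta'])$. Choose $d$ so that $dr$ and $dr'$ take integral classes to classes of integral relative cycles. The homology of the fibres is torsion-free, so $e(r[\Delta]-r'[\Delta'])-[C]$ lies in $d^{-1}N_\Z$. Now apply $\Xi_*$.
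\end{proof}

\subsection{Functions on the group}

Put
\[
\GG^\circ=\{g\in\GG:\Gamma gx_0\in S^\circ\},\qquad
P=\{(b,g)\in B\times\GG^\circ: b\text{ lies over }\Gamma gx_0\}.
\]
Then $P\to\GG^\circ$ is a covering of degree $\delta$. The complement of $\GG^\circ$ is the preimage of a proper complex analytic subset of $D$. Removing such a set does not disconnect any connected open set. Hence $P$ has finitely many components $P_1,P_2,\dots$, and we number them so that $P_1$ lies over $\GG^+$. The group $\Gamma$ acts on $P$ by $\gamma(b,g)=(b,\gamma g)$.

At a point $(b,g)\in P$, the point $gx_0\in D$ identifies $H_1(A_b,\Z)$ with $\Lambda$. So $\xi_j(g)$ is an element of $\UU_{j,b}\otimes\R$, and this element is unchanged by the action of $\Gamma$. Define
\[
\Phi_j(b,g)=E(b)\,\xi_j(g)\in M_\R,\qquad \Phi=(\Phi_0,\dots,\Phi_{2n}).
\]
This function is real-analytic, but it depends on the local choice of $r$. We call its local determinations \emph{branches}. Two branches differ by a vector of matrix coefficients of $\bigwedge^\bullet H_\R$.

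Let the enveloping algebra $U(\mathfrak g)$ act by left-invariant differential operators, and let $I$ be the annihilator of $\bigwedge^\bullet H_\R$.

\begin{lemma}\label{lem:ideal}
We have $I^2=I$. An analytic germ on $\GG$ is killed by $I$ if and only if it is a sum of matrix coefficients of $\bigwedge^\bullet H_\R$. In particular, if $uf$ is constant for every $u$ in a set of generators of the left ideal $I$, then $If=0$.
\end{lemma}

\begin{proof}
The algebra $U(\mathfrak g)$ is Noetherian, so $U(\mathfrak g)/I^2$ is finite-dimensional. It is semisimple by Weyl's theorem. Its nilpotent ideal $I/I^2$ therefore vanishes.

An analytic germ $f$ at $g$ is determined by the functional $u\mapsto(uf)(g)$. Sums of matrix coefficients give exactly the functionals which vanish on $I$. This proves the second assertion. The third follows from the first, since $I$ kills constants.
\end{proof}

Choose generators $u_1,\dots,u_l$ of the left ideal $I$, and put $\Theta=(u_1\Phi,\dots,u_l\Phi)$. This is a single-valued, $\Gamma$-invariant, real-analytic function on $P$.

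\begin{proposition}\label{prop:nonconstant}
If $\Xi_*\theta$ is non-zero on $H_1(B,\UU)$, then $\Theta$ is not constant on $P_1$.
\end{proposition}

\begin{proof}
Let $\tilde B\to D$ be a period map on the universal cover of $B$. Let $\tilde P$ be the set of pairs $(\tilde b,g)\in\tilde B\times\GG^+$ such that $\tilde b$ maps to $gx_0$. It is connected, because the stabiliser of $x_0$ in $\GG^+$ is connected. We choose the period map so that $\tilde P$ covers $P_1$.

A flat splitting $r$ over $\tilde B$ makes $\Phi$ single-valued on $\tilde P$. The elements $\gamma\in\pi_1(B)$ with image in $\GG^+$ form a subgroup of finite index. They satisfy
\[
\Phi_j(\gamma\tilde b,\gamma g)-\Phi_j(\tilde b,g)=c_\gamma(\xi_j(g)),\qquad c_\gamma=\Xi_*(r-\gamma^{-1}r\gamma).
\]

Suppose that $\Theta$ is constant on $P_1$. By Lemma \ref{lem:ideal}, $\Phi_j(\tilde b,g)=f_j(g)$ for a regular function $f_j:G'_\R\to M_\R$. So $c$ becomes a coboundary under the map
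\[
\Hom(\UU_j,M_\R)\longrightarrow\mathcal O(G'_\R)\otimes M_\R,\qquad \lambda\longmapsto\lambda\circ\xi_j .
\]
This map is injective and $G'$-equivariant, so it has an equivariant retraction. Hence $c$ is already a coboundary on $\UU_j$.

The homology of a subgroup of finite index surjects onto $H_1(B,\UU_j)$. Therefore $\Xi_*\theta$ vanishes on $H_1(B,\UU_j)$ for every $j$, contrary to the hypothesis.
\end{proof}

\section{Bloch's map on torsion cycles}\label{s:bloch}

Let $T=H_{2p+1}(Z,\Z)/\text{torsion}$, with the Tate twist that gives it weight $-1$. The torsion subgroup of the intermediate Jacobian is $T\otimes\Q/\Z$, and $\Aut(\C/F)$ acts on it through \'etale cohomology. On null-homologous torsion classes in the Chow group, the complex Abel--Jacobi map agrees with Bloch's \'etale map. In particular it is Galois equivariant there; see \cite[Proposition 3.7]{Bl79} and \cite[\S5]{Lil}.

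The group of algebraically trivial classes is divisible. So every torsion element of $\Gr_p(Z)$ lifts to a torsion class in the Chow group. Let $\mathcal J$ be the quotient of $T\otimes\Q/\Z$ by the image of the algebraically trivial torsion classes. We obtain an equivariant map
\[
\lambda:\Gr_p(Z)_{\mathrm{tors}}\longrightarrow\mathcal J,
\]
through which the restriction of $\AJ_M$ factors.

\begin{proposition}\label{prop:torsion}
Assume $(*)$, and let $\sigma$, $g_0$ and $O$ be as in Lemma \ref{lem:h}. There is an integer $R\geq1$ which kills $\AJ_M(\Xi_*e(\sigma\Delta-\Delta))$ for every $\Delta=\Delta(b,g,m)$ with $g\in O$.
\end{proposition}

\begin{proof}
By $(*)$, the formula $c(\tau)=\lambda(\Xi_*e(\tau\Delta-\Delta))$ defines a cocycle $\Sigma\to\mathcal J$. The group $\Sigma$ acts trivially on the prime-to-$q$ part of $\mathcal J$, so the prime-to-$q$ part of $c$ is a homomorphism. Since $\sigma^\kappa\Delta=\Delta$, that part of $c(\sigma)$ is killed by $\kappa$.

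Choose $\tau\in\Sigma$ which acts on $T\otimes\Z_q$ as a Frobenius element at a closed point of a smooth model over $\Z[1/q]$. By the Weil conjectures, none of its eigenvalues is a root of unity. The element $\tau^\kappa$ fixes both $\Delta$ and $\sigma\Delta$, so it fixes $c(\sigma)$. By the Cayley--Hamilton theorem, the $q$-part of $c(\sigma)$ is killed by the non-zero $q$-adic integer $\det(1-\tau^\kappa\mid T\otimes\Z_q)$. Neither bound depends on $\Delta$.
\end{proof}

\section{Finite differences of Abel--Jacobi images}\label{s:diff}

\begin{lemma}\label{lem:vdw}
Let $f_1,\dots,f_\delta$ take values in a finite-dimensional real vector space with a lattice $\mathcal L$. Suppose that each $f_i(t)$ is given, for large $t$, by a convergent Laurent series in $1/t$ with finitely many positive powers of $t$. Let $t_0\in\R$. Suppose that for every large $t\in t_0+\Z$ there is an index $i(t)$ with $f_{i(t)}(t)\in\mathcal L$. Then some $f_i$ is a polynomial.
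\end{lemma}

\begin{proof}
Let $a\geq0$ bound the powers of $t$ that occur. By van der Waerden's theorem, there is a $W$ such that any $W$ consecutive values of $t$ contain an arithmetic progression of length $a+2$ on which $i(t)$ is constant. Some index $i$ and some step $w\le W$ occur arbitrarily far out.

The $(a+1)$-th difference of $f_i$ with step $w$ tends to zero as $t\to\infty$, and it lies in $\mathcal L$ for arbitrarily large $t$. It therefore has arbitrarily large zeros, and so it vanishes identically. If $t^{-l}$ were the first negative power occurring in $f_i$, this difference would have a non-zero term in $t^{-l-a-1}$. Hence no negative power occurs.
\end{proof}

\begin{definition}
An element $h\in G'(\Q)\cap\GG$ is an \emph{algebraic symmetry} if $g\mapsto\Phi(g)-\Phi'(hg)$ is semi-algebraic on some non-empty open subset $U\subset\GG^+$. Here $\Phi$ must be a branch on a sheet of $P_1$ over $U$, and $\Phi'$ may be a branch on any sheet of $P$ over $hU$.
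\end{definition}

\begin{proposition}\label{prop:algebraic}
Assume $(*)$. Then every element $h$ given by Lemma \ref{lem:h} is an algebraic symmetry.
\end{proposition}

\begin{proof}
The group $G'$ is unirational over $\Q$ \cite[Theorem 18.2]{Bor}. Choose a rational map $u:\A^s\dashrightarrow G'$ over $\Q$ which is defined and smooth at $0$, with $u(0)=g_0$. In a basis of $\Lambda$, write $u=Q/\mu$. Here $\mu$ and the entries of the matrix $Q$ are integral polynomials of degree at most $a$.

Choose a small ball $\Omega\subset\R^s$, near $0$, on which $\mu$ does not vanish and $u$ is a submersion into $\GG^+\cap\GG^\circ\cap h^{-1}\GG^\circ$. Take it small enough that $P$ is trivial over $u(\Omega)$ and over $hu(\Omega)$, and that each of these sheets maps into a simply connected open subset of $B$. Fix a branch $\Phi$ on one sheet of $P_1$ over $u(\Omega)$. Fix branches $\Phi^{(1)},\dots,\Phi^{(\delta)}$ on the sheets over $hu(\Omega)$. Define analytic functions on $\Omega$ by
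\[
F^{(i)}_j(y)=\mu(y)^j\bigl(\Phi_j(u(y))-\Phi^{(i)}_j(hu(y))\bigr).
\]

Let $y\in\Omega\cap\Q^s$ satisfy $u(y)\in O$. Such points are dense in $\Omega$. Let $v\in\Q^s$, and put
\[
y_t=y+v/t,\qquad t\in q^{-c}+\Z .
\]
Fix $c$ large enough that $u(y_t)\in O$ for all these $t$. For large $t$ we also have $y_t\in\Omega$. The polynomials $t^a\mu(y_t)$ and $t^aQ(y_t)$ take values with a common denominator $w$. For $\nu=1,\dots,2n+1$, we thus obtain an isogeny cycle on the chosen sheet with
\[
g=u(y_t),\qquad m=\nu wt^a\mu(y_t).
\]

By Lemma \ref{lem:h}, its conjugate under $\sigma$ has parameters $hg$ and $m$. The conjugate lies on a sheet $i(t)$ which does not depend on $\nu$. Propositions \ref{prop:aj} and \ref{prop:torsion}, together with \eqref{eq:class}, give
\[
\sum_{j=0}^{2n}(\nu wt^a)^jF_j^{(i(t))}(y_t)\in (Rde)^{-1}M_\Z ,
\]
with $d$ chosen to serve for all the sheets. Inverting the Vandermonde matrix in $\nu$, we find that the vector $\bigl(t^{aj}F_j^{(i(t))}(y+v/t)\bigr)_j$ lies in a lattice independent of $t$. By Lemma \ref{lem:vdw}, this vector is polynomial in $t$ for some fixed index $i$. In other words,
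\begin{equation}\label{eq:derivs}
\partial_v^{\,l}F_j^{(i)}(y)=0\qquad\text{for all $j$ and all }l>aj .
\end{equation}

For each $i$, the equations \eqref{eq:derivs} define a closed subset of $\Omega\times\R^s$. These $\delta$ subsets cover a dense set, so one of them has an interior point. By analyticity it is the whole space. For this $i$, all the $F^{(i)}_j$ are polynomials. Composing with a semi-algebraic local section of $u$ proves the proposition.
\end{proof}

\section{A finiteness result for algebraic symmetries}\label{s:rigid}

We use Borel's density theorem \cite{Bor66}: every arithmetic subgroup of $G'(\Q)$ is Zariski dense in $G'$. For $g$ in the image of $P_i$, let $\vartheta_i(g)$ be the finite set of values of $\Theta$ at the points of $P_i$ over $g$. It depends continuously on $g$.

\begin{lemma}\label{lem:match}
If $h$ is an algebraic symmetry, there is an $i$ such that $\vartheta_1(g)=\vartheta_i(hg)$ for all $g\in\GG^+\cap\GG^\circ\cap h^{-1}\GG^\circ$.
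\end{lemma}

\begin{proof}
The triples $(b,b',g)$ with $(b,g)\in P$ and $(b',hg)\in P$ form a finite covering of $\GG^\circ\cap h^{-1}\GG^\circ$. Let $P_h$ be the component determined by the two given sheets. It is stable under a subgroup $\Gamma_h$ of finite index in $\Gamma\cap h^{-1}\Gamma h$.

Put $\Psi(g)=\Phi(g)-\Phi'(hg)$, and let $u\in I$. The germ $u\Psi$ is semi-algebraic. It extends to the $\Gamma_h$-invariant analytic function
\[
(b,b',g)\longmapsto u\Phi(b,g)-u\Phi(b',hg)
\]
on $P_h$. Let $W\subset G'_\R\times M_\R^{2n+1}$ be the Zariski closure of the graph of the germ. It has dimension $\dim G'$. Since $P_h$ is connected, $W$ is also the Zariski closure of the image of $P_h$ under $g$ and this function. So $W$ is stable under left translation by $\Gamma_h$, and hence by $G'$. Thus $W$ is the product of $G'$ with a finite set, and $u\Psi$ is constant.

By Lemma \ref{lem:ideal}, $I\Psi=0$. Hence $\Theta(b,g)=\Theta(b',hg)$ on $P_h$. Over $\GG^\circ\cap h^{-1}\GG^\circ$, the connected covering $P_h$ maps onto $P_1$, and onto the translate by $h^{-1}$ of some $P_i$. This proves the lemma.
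\end{proof}

\begin{proposition}\label{prop:bounded}
If $\Theta$ is not constant on $P_1$, the algebraic symmetries form a bounded subset of $G'(\Q_q)$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of $h\in\GG^+$ such that $\vartheta_1(hg)=\vartheta_1(g)$ wherever both sides are defined. By continuity, it is a closed subgroup. It contains the stabiliser $\Gamma_1$ of $P_1$, which has finite index in $\Gamma$. It is not all of $\GG^+$, for otherwise $\Theta$ would take only finitely many values on the connected set $P_1$.

The Lie algebra of $\mathcal H$ is normalised by the Zariski dense group $\Gamma_1$, so it is a proper ideal of $\mathfrak g$. Let $\mathcal H^0$ be the identity component. The Zariski closure of $\mathcal H^0\cap G'(\Q)$ is a proper normal $\Q$-subgroup of $G'$. Since $G^{\mathrm{ad}}$ is $\Q$-simple, $\mathcal H^0\cap G'(\Q)$ is finite.

The arithmetic group $\Gamma_1$ is a lattice in $\GG^+$. It is therefore a lattice in the closed intermediate subgroup $\mathcal H$ \cite[Chapter I]{Rag}. So the open subgroup $\Gamma_1\mathcal H^0$ has finite index in $\mathcal H$. It follows that $\Gamma_1$ has finite index in $\mathcal H\cap G'(\Q)$, which is thus bounded in $G'(\Q_q)$.

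If two algebraic symmetries $h$ and $h'$ give the same index $i$ in Lemma \ref{lem:match}, then $h^{-1}h'\in\mathcal H\cap G'(\Q)$. There are only finitely many indices, and the proposition follows.
\end{proof}

\section{Infinite rank Griffiths groups}\label{s:gr}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the rank is finite, and choose $F$ as in Lemma \ref{lem:finite}. By Proposition \ref{prop:algebraic}, the elements $h$ of Lemma \ref{lem:h} are algebraic symmetries. By Propositions \ref{prop:nonconstant} and \ref{prop:bounded}, they form a bounded subset of $G'(\Q_q)$. This contradicts Lemma \ref{lem:unbounded}.
\end{proof}

Three observations will be used in the applications.
\begin{itemize}
\item[(a)] The space $\UU_j\otimes\C$ is the image of the group algebra of $G'(\Q)$. It is therefore the sum of the algebras $\End(V)=V^\vee\otimes V$, over the isomorphism classes of constituents $V$ of $\bigwedge^jH_\C$. The factor $V^\vee$ comes from $A_0$, and monodromy acts on the factor $V$.
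\item[(b)] If $B$ is projective, so that $X=A$, the Leray spectral sequence degenerates. Then $\theta$ is an injective morphism of Hodge structures.
\item[(c)] A $p$-cycle $\zeta$ on $A_0$ defines a correspondence $\Xi_\zeta:z\mapsto \mathrm{pr}_{X*}(z\cdot\mathrm{pr}_{A_0}^*\zeta)$. It sends the graph of $\varphi$ to $\varphi_*\zeta$. It sends the tubes with coefficients in $\UU$ onto the tubes with coefficients in the local system $\VV_\zeta$ spanned by $G'(\Q)[\zeta]$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
We may pass to a finite cover of $B$ with level structure, and compose with the push-forward to $X$. Take $G=\mathrm{GL}_2$, acting diagonally on $H=(\Q^2)^k$. Then $A_0=E^k$, and the isogeny cycles are of the form $\operatorname{graph}(\varphi)^k$.

Choose a holomorphic $(k+1)$-form $\omega'$ with $\omega=T^*\omega'\neq0$. The class of $\omega$ vanishes on the fibres, and it is non-zero on every dense Zariski open subset. It therefore defines a non-zero class in $F^{k+1}H^1(B,\bigwedge^kH_\C^\vee)$. The only constituent of $\bigwedge^kH^\vee$ with non-zero $F^k$ is the $k$-th symmetric power, which occurs once. So $\omega$ is non-zero on some tube with coefficients in $\Sym^k\Q^2$.

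For (1), let $\eta$ be a non-zero holomorphic $k$-form on $E^k$, and take $\Xi=\mathrm{id}\times T$. The form $\eta\wedge\omega'$ has type $(2k+1,0)$, so it annihilates $L$. Its pull-back $\eta\wedge\omega$ vanishes on $Y_b$, so it defines a functional on $M$. By (a), this functional is non-zero on the image of $H_1(B,\UU)$.

For (2), let $\zeta=\operatorname{graph}(\alpha)^r$, and take $\Xi=T\circ\Xi_\zeta$. The class of $\operatorname{graph}(\alpha)$ has a non-zero component in $\Sym^2\Q^2$. The component of $[\zeta]$ in $\Sym^k\Q^2$ is its $r$-th power, which is also non-zero. So $\VV_\zeta$ contains $\Sym^k\Q^2$. By (c), the form $\omega'$ defines a functional on $M$ which is non-zero on the image of $H_1(B,\UU)$.

In both cases Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The Hodge cocharacter at $x_0$ normalises $G'$ and, after the Tate twist, fixes $[\zeta]$. So $\VV_\zeta$ is a subvariation of Hodge structure of weight zero. By hypothesis it is not purely of type $(0,0)$. Its last non-zero Hodge bundle $\mathcal F^a$ therefore has $a\geq1$.

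This bundle has non-negative degree, by Griffiths' curvature formula, and $B$ has genus at least two. By Riemann--Roch,
\[
F^{a+1}H^1(B,\VV_\zeta\otimes\C)=H^0(B,\Omega^1_B\otimes\mathcal F^a)\neq0 .
\]
By Poincar\'e duality, $H_1(B,\VV_\zeta)$ has level at least three. By (b) and (c), Theorem \ref{thm:main} applies to $\Xi_\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By (a), $H_1(B,\UU\otimes\C)$ contains $V^\vee\otimes H_1(B,V)$, with the tensor product Hodge grading. Since $V$ is wide, at least three Hodge types occur in it. A Hodge structure of odd weight and level one has only two. By (b), Theorem \ref{thm:main} applies to the identity correspondence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Extend $\mathcal Z$ to $X$, and let $\Xi$ be the correspondence $z\mapsto\mathrm{pr}_{A_0*}(z\cdot\mathrm{pr}_X^*\mathcal Z)$ from $Y$ to $A_0$. It kills the homology of $Y_b$, because $\mathcal Z$ is null-homologous on the fibres.

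Let $V$ be a wide constituent in which $[\mathcal Z]$ has a non-zero component. By (a), the tubes include $V\otimes H_1(B,V^\vee)$. On this space, $\Xi_*\theta$ pairs the second factor with $[\mathcal Z]$. The pairing between $H_1(B,V^\vee)$ and $H^1(B,V)$ is perfect, so the image contains a copy of $V$ inside $H^{2c-1}(A_0,\C)$.

Any subspace stable under $G'$ and under the Hodge cocharacter, and containing this copy, has at least three Hodge types. The image of $H_1(B,\UU\otimes\C)$ is such a subspace, so it is not contained in $L\otimes\C$. Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
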